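\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cR{\mathcal R}
\newcommand\height{\mathrm h}
\newcommand\Xns{X_{\mathrm{ns}}^+}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title{Integral points on $\Xns(p)$ beyond the range of computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bajolet, Bilu and Matschke conjectured that for $p\ge11$ every integral point on $\Xns(p)$ is a CM point, and treated $p<100$ by computer. Assuming GRH, we prove the conjecture for all primes $p\ge\exp(10^{10})$ of the form $n^2+3n+9$ or $n^4+5n^3+15n^2+25n+25$. For the other primes $p\equiv1\bmod3$ of this size we give a sufficient condition involving one continued fraction. The proof rests on two unconditional estimates, one for the height of an integral point and one for its conductor.
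\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

After the work of Mazur~\cite{Ma78} and of Bilu, Parent and Rebolledo~\cite{BPR13}, Serre's uniformity problem over~$\Q$ comes down to showing that, for large primes~$p$, all rational points of $\Xns(p)$ are CM points. Here $\Xns(p)$ is the modular curve attached to the normalizer of a non-split Cartan subgroup of $\mathrm{GL}_2(\F_p)$. Quadratic Chabauty has settled several small levels, among them $13$ and $17$ \cite{BD19,BD23}, and recently $23$, $29$ and~$31$ \cite{HL26,LH26}.

A rational point~$P$ is \textsl{integral} if $j(P)\in\Z$. The integral points were found by Kenku~\cite{Ke85} for $p=7$ and by Schoof and Tzanakis~\cite{ST12} for $p=11$. The main theorem of Bajolet, Bilu and Matschke~\cite{BBM} states that all integral points are CM points when $11\le p\le97$, and they conjecture the same for every $p\ge11$. Their proof is a separate computation for each prime. Furio \cite[Section~2.4]{Fu24} has pointed out a gap in its reduction step when $(p-1)/2$ is odd; we do not use that step.

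For general~$p$ there are bounds in both directions. Baker's method bounds $\log|j(P)|$ from above: Bajolet and Sha~\cite{BS14} obtain, for instance, $O(p^{23}\log^2p)$ when $p\equiv1\bmod 3$. The isogeny method of Masser and W\"ustholz gives $\log|j(P)|\gg p$ for non-CM points when $p$ is large, see \cite{LF16,Fu24}. In this article we sharpen both bounds until, for certain primes, they contradict each other. Put
\[
\Pi=\Pi(p)=\exp\left(\frac{\sqrt{\log p}}{7\log\log p}\right).
\]

\begin{theorem}\label{thmain}
Assume GRH. Let $p\ge\exp(10^{10})$ be a prime of the form
\begin{equation}\label{efam}
n^2+3n+9\qquad\text{or}\qquad n^4+5n^3+15n^2+25n+25\qquad(n\in\Z).
\end{equation}
Then every integral point on $\Xns(p)$ is a CM point. More generally, this holds for every prime $p\ge\exp(10^{10})$ such that $\Q(\zeta_p)$ has a real subfield of degree $d\ge3$ whose regulator~$R$ satisfies $d^{13d}R\le\Pi^{1/2}$.
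\end{theorem}

For $p\equiv1\bmod3$ the hypothesis on the regulator can be replaced by a numerical one. The cubic subfield of $\Q(\zeta_p)$ has a fundamental system consisting of two conjugate units $\eta_1,\eta_2$. Number them so that $\theta_p=\log|\eta_2|/\log|\eta_1|$ has absolute value at most~$1$.

\begin{theorem}\label{thcf}
Assume GRH. Let $p\ge\exp(10^{10})$ be a prime with $p\equiv1\bmod3$. Suppose that
\[
|a+b\theta_p|>e^{-\Pi/2}\qquad\text{for all $a,b\in\Z$ with $1\le b\le p^{10}$.}
\]
Then every integral point on $\Xns(p)$ is a CM point.
\end{theorem}

This hypothesis concerns only the first $O(\log p)$ partial quotients of~$\theta_p$. It can fail only if one of them exceeds $e^{\Pi/3}$, a quantity growing faster than any power of~$p$.

Both theorems are deduced from the next two, which do not depend on GRH.

\begin{theorem}\label{thup}
Let $p>100$, and let $K$ be a real subfield of $\Q(\zeta_p)$ of degree $d\ge3$ and regulator~$R$. Put $X=d^{13d}R\log p$. Then every integral point~$P$ on $\Xns(p)$ satisfies
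\[
\log|j(P)|\le3pX\log(pX).
\]
\end{theorem}

\begin{theorem}\label{thcond}
Let $p\ge\exp(10^{10})$, let $P$ be a non-CM integral point on $\Xns(p)$, and put $H=\log|j(P)|+7\log p$. There is an elliptic curve $E/\Q$ with $j(E)=j(P)$ such that the product~$N$ of its primes of bad reduction satisfies
\[
\log N\le\frac{40\sqrt{pH\log p}}{\Pi}+\frac H{p^{2/5}}.
\]
\end{theorem}

Under GRH one has $\log N\gg p$, by an argument going back to Serre~\cite{Se81}. Theorem~\ref{thcond} then gives $\log|j(P)|>p\Pi$, which exceeds the isogeny bound by more than any power of $\log p$. For the primes~\eqref{efam}, the units of Shanks~\cite{Sh74} and Lehmer~\cite{Le88} make~$R$ so small that Theorem~\ref{thup} gives $\log|j(P)|\ll p\log^6p$.

The proof of Theorem~\ref{thup} follows \cite{Bi02,BS14,BBM}; the point is to lose only one factor~$p$. Theorem~\ref{thcond} uses an inequality of the kind introduced by Mumford~\cite{Mu65}, which we prove with an interpolation determinant in the manner of Laurent~\cite{La94}. Applied to~$P$ and the elliptic points, this inequality would give the theorem without the factor~$\Pi$, and that would be of no use here. We gain this factor by including isogenous points with suitable weights. The weights are modeled on the amplifier of Iwaniec and Sarnak~\cite{IS95} and the resonator of Soundararajan~\cite{So08}.

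We fall short of the conjecture of~\cite{BBM}. We assume GRH, the threshold for~$p$ is large, and the primes are special. The polynomials~\eqref{efam} are expected to take infinitely many prime values, but this is not known. Nor can we prove the hypothesis of Theorem~\ref{thcf} for infinitely many~$p$.

Turcas~\cite{Tu26} has recently deduced Serre's uniformity from the Bombieri--Lang conjecture, with an ineffective bound. He also reports a proposed deduction from a form of the $abc$ conjecture, due to Hamada, and an announcement by Alp\"oge, made without proofs, of an unconditional result for $p>2^{2^{161}}$. We use none of these. Our threshold is smaller than $2^{2^{34}}$.

\subsection{Plan of the article}
In Section~\ref{sbad} we describe the bad primes of an integral point. Section~\ref{sgap} contains the inequality of Mumford type. In Section~\ref{samp} we prove Theorem~\ref{thcond} and deduce the lower bound for the height. Theorem~\ref{thup} is proved in Section~\ref{sbaker}, and the two bounds are compared in Section~\ref{send}.

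\subsection{Notation and conventions}
GRH means the Riemann hypothesis for Dedekind zeta functions. We write $\height$ for the absolute logarithmic height and, as in~\cite{BBM}, $O_1(B)$ for a quantity of absolute value at most~$B$. Absolute values $|\cdot|_v$ extend the standard ones on~$\Q$. Numerical comparisons involving~$\Pi$ follow from
\begin{equation}\label{epi}
(\log p)^{26}\le\Pi\le p^{1/100}\qquad(\log p\ge10^{10}).
\end{equation}

\section{Bad primes of an integral point}\label{sbad}

A \textsl{Cartan structure} on an elliptic curve~$E$ is a subfield $A\subset\End_{\F_p}(E[p])$ with $p^2$ elements. If $P\in\Xns(p)(\Q)$ is not a CM point, then every $E/\Q$ with $j(E)=j(P)$ has a Cartan structure normalized by the Galois action.

\begin{lemma}\label{lbad}
Let $P$ be a non-CM integral point. One can choose $E/\Q$ and $A$ as above so that every prime $\ell\nmid6p$ of bad reduction has the following properties.
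\begin{enumerate}
\item The curve $E$ acquires good reduction $\bar E$ over an extension of $\Q_\ell^{\mathrm{ur}}$ of degree at most~$6$.
\item Under the identification $E[p]=\bar E[p]$, the field $A$ is normalized by an automorphism of~$\bar E$ of order $3$ or~$4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $j(P)\in\Z$, the reduction is potentially good everywhere. For $\ell\ge5$ the valuation of the minimal discriminant therefore lies in $\{0,2,3,4,6,8,9,10\}$. After a quadratic twist it lies in $\{0,2,3,4\}$ for all $\ell\ge5$. At a bad prime $\ell\nmid6p$, good reduction is then acquired over an extension of $\Q_\ell^{\mathrm{ur}}$ of degree $6$, $4$ or~$3$. Inertia acts on $\bar E[p]$ through a cyclic subgroup of $\Aut\bar E$ of that order \cite[\S5.6]{Se72}, and it normalizes~$A$.
\end{proof}

\begin{lemma}\label{lcount}
A non-scalar element $g\in\mathrm{GL}_2(\F_p)$ normalizes at most $p+2$ subfields of $\mathrm M_2(\F_p)$ with $p^2$ elements.
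\end{lemma}

\begin{proof}
Write such a field as $A=\F_p[\beta]$ with $\tr\beta=0$. If $g$ commutes with~$\beta$, then $A=\F_p[g]$. Otherwise $g\beta g^{-1}=-\beta$, so $\beta$ lies in the plane $\tr\beta=\tr g\beta=0$. This plane contains $p+1$ lines.
\end{proof}

GRH enters only through the following result of Mayle and Wang~\cite{MW24}.

\begin{theorem}\label{thmw}
Assume GRH. Let $E/\Q$ be a non-CM elliptic curve and $N$ the product of its bad primes. If the mod~$p$ Galois representation of~$E$ is not surjective, then $p\le964\log(2N)+5760$.
\end{theorem}

\section{An inequality of Mumford type}\label{sgap}

In this section $p>200$. Let $Y$ be the modular curve over $\Z[\zeta_p,1/2p]$ classifying pairs $(E,\phi)$, where $\phi$ is a basis of $E[2p]$ with Weil pairing $-\zeta_p$. It is smooth and affine, with geometrically connected fibers. The function~$j$ is finite on~$Y$ of degree
\[
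\nu=3p(p^2-1),
\]
and the Legendre function $\lambda$ makes $Y$ a finite \'etale cover of $\mathbb P^1\smallsetminus\{0,1,\infty\}$; see~\cite{KM85}.

Let $x\ne x'$ be points of $Y$ over a number field~$k$, with integral $j$-invariants. For a finite place $v\nmid2p$ put $\delta_v(x,x')=|\lambda(x)-\lambda(x')|_v$ if the two points have the same reduction on~$Y$, and $\delta_v(x,x')=1$ otherwise. Since $\lambda$ is \'etale, $\delta_v(x,x')\ne0$. Define
\[
\iota(x,x')=-\sum_{v\nmid2p\infty}\frac{[k_v:\Q_v]}{[k:\Q]}\log\delta_v(x,x')\ \ge0 .
\]

\begin{proposition}\label{pgap}
Let $x_1,\dots,x_r\in Y(\bar\Q)$ be distinct points with integral $j$-invariants, and put $H_i=\height(j(x_i))+3\log p$. Then for all positive real numbers $w_1,\dots,w_r$ we have
\begin{equation}\label{egap}
\sum_{i<i'}w_iw_{i'}\,\iota(x_i,x_{i'})\le\frac12\sum_iw_i^2H_i+\frac1\nu\Bigl(\sum_iw_i\Bigr)\Bigl(\sum_iw_iH_i\Bigr).
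\end{equation}
\end{proposition}

\subsection{Taylor coefficients}
Let $\cR$ be the integral closure of $\Z[j]$ in the function field of~$Y$. Then $\cR[1/2p]$ is the coordinate ring of~$Y$. Moreover, $\cR$ consists of the functions without poles outside the cusps whose expansions in $q^{1/2p}$, at all cusps, have coefficients in $\Z[\zeta_p]$; see \cite[Chapter~2, \S2]{KL81}. We write
\[
f^{[n]}=\frac1{n!}\frac{d^nf}{d\lambda^n}.
\]

\begin{lemma}\label{lden}
If $f\in\cR$, then $(32p^2)^nf^{[n]}\in\cR$.
\end{lemma}

\begin{proof}
In terms of Jacobi's theta constants, $\lambda=\vartheta_2^4/\vartheta_3^4$ and
\[
\frac{df}{d\lambda}=\frac{\vartheta_3^4}{\vartheta_2^4\vartheta_4^4}\cdot2q\frac{df}{dq}.
\]
The group $\mathrm{SL}_2(\Z)$ permutes the three forms $\vartheta_i^4$ up to sign, and $\vartheta_2^4/16$, $\vartheta_3^4$, $\vartheta_4^4$ are units of $\Z((q^{1/2}))$. Inspecting the expansions at all cusps, we find that $16p\,df/d\lambda\in\cR$. Hence $(16p)^nn!\,f^{[n]}\in\cR$.

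On the other hand, $f^{[n]}\in\cR[1/2p]$ because $\lambda$ is \'etale. The part of $n!$ composed of the primes $2$ and~$p$ divides $(2p)^n$, and the lemma follows.
\end{proof}

\begin{lemma}\label{ldisc}
Let $x\in Y(\C)$ and $J=\max\{1,|j(x)|\}$. The closed disc $|\lambda-\lambda(x)|\le1/(4\sqrt J)$ lifts to a neighborhood of~$x$ in $Y(\C)$, and on it $|j|\le2^{17}J$.
\end{lemma}

\begin{proof}
Put $\mu=\lambda(1-\lambda)$, so that $j=256(1-\mu)^3/\mu^2$. If $|\lambda|>2$, then $|\mu|\ge|\lambda|^2/2>2$ and $|j|\ge32|\mu|\ge16|\lambda|^2$. Hence $|\lambda(x)|\le2\sqrt J$. The same bound holds for $1/\lambda(x)$ and $1/(1-\lambda(x))$, which give the same value of~$j$.

It follows that the disc avoids $0$ and~$1$, so it lifts. On the disc we have $|\mu|\le12J$ and $|1/\mu|=|1/\lambda+1/(1-\lambda)|\le8\sqrt J$. Therefore $|j|\le2^{11}\max\{|\mu|,|\mu|^{-2}\}\le2^{17}J$.
\end{proof}

\subsection{Proof of Proposition~\ref{pgap}}
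By continuity and homogeneity we may assume that the $w_i$ are integers. Put $n_i=Tw_i$ and $D=\sum n_i$, where $T$ is a large integer. Implied constants may depend on everything except~$T$.

Fix a basis $f_1,\dots,f_\nu\in\cR$ of $\cR\otimes\Q$ over $\Q(\zeta_p)[j]$. A function whose polar divisor is at most that of~$j^B$ has the form $\sum c_a(j)f_a$ with $\deg c_a\le B+O(1)$, as one sees by taking traces against the dual basis. By Riemann--Roch, there is thus an integer $B=D/\nu+O(1)$ for which the matrix
\[
\bigl((f_aj^b)^{[n]}(x_i)\bigr)
\]
has rank~$D$. Here the rows are indexed by the pairs $(i,n)$ with $0\le n<n_i$, and the columns by the pairs $(a,b)$ with $0\le b\le B$. Let $\Delta$ be a non-zero $D\times D$ minor. We estimate it at every place~$v$ of a number field~$k$ over which the points are defined.

If $v$ is infinite, put $J_i=\max\{1,|j(x_i)|_v\}$. Lemma~\ref{ldisc} and Cauchy's inequality give
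\[
\log|\Delta|_v\le\sum_i\frac{n_i^2}2\log\bigl(4\sqrt{J_i}\bigr)+B\sum_in_i\log(2^{17}J_i)+O(T\log T).
\]
If $v\mid2p$, Lemma~\ref{lden} gives
\[
\log|\Delta|_v\le-\sum_i\frac{n_i^2}2\log|32p^2|_v.
\]

Let $v$ be any other place, and group the points according to their reductions. If $x$ belongs to a given group, then on its residue disc all our functions are power series in $\lambda-\lambda(x)$ with $v$-integral coefficients. Divide them with remainder by the distinguished polynomial $\prod(\lambda-\lambda(x_i))^{n_i}$, the product being over the group. This writes the corresponding block of rows as a square confluent Vandermonde matrix times a $v$-integral matrix. Hence
\[
\log|\Delta|_v\le\sum_{i<i'}n_in_{i'}\log\delta_v(x_i,x_{i'}).
\]

Now apply the product formula, divide by~$T^2$ and let $T\to\infty$. Both $\log(128p^2)$ and $\log2^{17}$ are at most $3\log p$, so we obtain~\eqref{egap}. \qed

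\section{Amplification by isogenies}\label{samp}

In this section $\log p\ge10^{10}$ and $P$ is a non-CM integral point. We fix $E$ and~$A$ as in Lemma~\ref{lbad}.

Let $M$ be the product of the primes $r\le\log p$ with $r\equiv1\bmod12$. By the estimates of Ramar\'e and Rumely \cite[Theorem~1]{RR96},
\begin{equation}\label{eM}
0.24\log p\le\log M\le0.26\log p.
\end{equation}
Define
\[
\Theta_1=\prod_{r\mid M}\Bigl(2+\frac1r\Bigr),\qquad\Theta_2=\prod_{r\mid M}\Bigl(2+\frac2{\sqrt r}-\frac1r\Bigr),
\]
the products being over primes. For $r\ge13$ the ratio of corresponding factors is
\[
1+\frac{2\sqrt r-2}{2r+1}\ge1+\frac{0.69}{\sqrt r}.
\]
There are at least $0.24\log p/\log\log p$ factors, and $r\le\log p$ in each of them. Hence
\begin{equation}\label{egain}
\Theta_2/\Theta_1\ge\Pi.
\end{equation}

Let $\xi$ be a root of unity of order $3$ or~$4$. Every prime divisor of~$M$ splits in $\Z[\xi]$. Denote by $N_\xi$ the product of the bad primes $\ell\nmid6pM$ for which $A$ is normalized by an automorphism of~$\bar E$ of the same order as~$\xi$. We are going to bound~$N_\xi$.

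\subsection{Two weighted sets}
Fix a subfield of $\mathrm M_2(\F_p)$ with $p^2$ elements. Through it, every point $(E',\phi)$ of~$Y$ determines a Cartan structure $A(\phi)$ on~$E'$. The normalizer of a non-split Cartan subgroup has order $2(p^2-1)$ and surjective determinant. So each Cartan structure on~$E'$ comes from exactly $2m$ bases~$\phi$, where
\[
m=6(p+1).
\]
Note that $\nu\ge mp^2/3$.

\paragraph{The set $\cA$.}
It consists of the points $(E/C,\phi)$ such that $|C|$ divides~$M$ and $A(\phi)$ is the image of~$A$. To such a point we give the weight $a=|C|^{-1/2}$.

The subgroups $C$ are cyclic and $E$ has no CM, so the curves $E/C$ are pairwise non-isomorphic. Each of them carries $m$ points of~$\cA$. There are $r+1$ subgroups of prime order~$r$, and therefore
\begin{equation}\label{ea}
\sum_{x\in\cA}a(x)^2=m\Theta_1,\qquad\sum_{x\in\cA}a(x)=m\prod_{r\mid M}\Bigl(1+\frac{r+1}{\sqrt r}\Bigr)\le mM.
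\end{equation}

\paragraph{The set $\cB$.}
It consists of the points $(E',\phi)$ such that $\End E'\cong\Z[n\xi]$ for some $n\mid M$ and the endomorphism $n\xi$ normalizes $A(\phi)$. To such a point we give the weight $b=n^{-1/2}$.

For a fixed~$n$, the class number formula for orders gives $\sum_{E'}|\Aut E'|^{-1}\le\varphi(n)/4$. The endomorphism $n\xi$ is not scalar on $E'[p]$, and $\Aut E'$ acts freely on the bases. By Lemma~\ref{lcount}, the number of points with this~$n$ is at most $2m(p+2)\varphi(n)/4\le mp\,\varphi(n)$. Hence
\begin{equation}\label{eb}
\sum_{z\in\cB}b(z)^2\le mp\,\Theta_1,\qquad\sum_{z\in\cB}b(z)\le mpM.
\end{equation}

The two sets are disjoint, and all their points have integral $j$-invariants. By a theorem of Pazuki~\cite{Pa19}, an isogeny of degree~$n$ changes $\height(j)$ by at most $9.204+12\log n$. Every curve occurring in~$\cB$ is joined to a curve with $j\in\{0,1728\}$ by an isogeny of degree dividing~$M$. Put $L=7\log p$ and $H=\log|j(P)|+L$. Using~\eqref{eM}, we obtain
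\begin{equation}\label{eheights}
\height(j(x))+3\log p\le H\quad(x\in\cA),\qquad\height(j(z))+3\log p\le L\quad(z\in\cB).
\end{equation}

\begin{lemma}\label{lmeet}
We have
\[
\sum_{x\in\cA}\sum_{z\in\cB}a(x)b(z)\,\iota(x,z)\ge\frac{m\Theta_2}6\log N_\xi.
\]
\end{lemma}

\begin{proof}
Let $\ell\mid N_\xi$ be a prime and $v$ any place of $\bar\Q$ above it. Let $E_0$ be the curve $y^2=x^3+1$ or $y^2=x^3+x$, whichever has CM by $\Z[\xi]$. Since $\ell\ge5$, it has good reduction $\bar E_0$ at~$v$, we may identify $\bar E$ with~$\bar E_0$, and $\Aut\bar E_0=\Z[\xi]^\times$. Reduction then identifies the prime-to-$\ell$ torsion of~$E$ with that of~$E_0$, in such a way that $\xi$ normalizes~$A$.

Let $x=(E/C,\phi)\in\cA$. Carrying $C$ and~$\phi$ over to~$E_0$, we obtain a point $z=(E_0/C,\phi)$ of~$Y$ with the same reduction as~$x$. We have $\End(E_0/C)=\Z[n\xi]$, where $n$ is the product of the primes~$r$ for which $C[r]$ is not $\xi$-stable. Hence $z\in\cB$ and $b(z)=n^{-1/2}$.

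Both $x$ and $z$ are defined over the extension of $\Q_\ell^{\mathrm{ur}}$ from Lemma~\ref{lbad}. Its degree is at most~$6$, so $\delta_v(x,z)\le\ell^{-1/6}$.

For a prime $r\mid M$, exactly two of the $r+1$ subgroups of order~$r$ are $\xi$-stable. The sum of $a(x)b(z)$ over the pairs just constructed is therefore
\[
m\prod_{r\mid M}\Bigl(1+\frac2{\sqrt r}+\frac{r-1}r\Bigr)=m\Theta_2.
\]
It remains to average over the places above~$\ell$ and to sum over~$\ell$.
\end{proof}

\subsection{The conductor and the height}

\begin{proof}[Proof of Theorem~\ref{thcond}]
Apply Proposition~\ref{pgap} to $\cA\cup\cB$, with the weights $a$ on~$\cA$ and $tb$ on~$\cB$, where $t>0$. On the left of~\eqref{egap} keep only the pairs with one point in each set. Using \eqref{ea}--\eqref{eheights} and Lemma~\ref{lmeet}, and dividing by~$m$, we find
\[
\frac{t\Theta_2}6\log N_\xi\le\frac{\Theta_1}2(H+t^2pL)+\frac{3M^2}{p^2}(1+tp)(H+tpL).
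\]
Put $S=\sqrt{pHL}$ and $t=H/S$. Then $t^2pL=H$, $tpL=S$ and $tp\ge1$. By \eqref{egain}, \eqref{eM} and~\eqref{epi},
\[
\log N_\xi\le\frac{6S}\Pi+\frac{36M^2}p(H+S)\le\frac{7S}\Pi+\frac H{2p^{2/5}}.
\]
By Lemma~\ref{lbad}, every bad prime divides $6pM$ or one of the two numbers~$N_\xi$. Since $14\sqrt7<38$ and
\[
\log(6pM)\le2\log p\le2\sqrt{pH\log p}/\Pi,
\]
the theorem follows.
\end{proof}

\begin{corollary}\label{clow}
Assume GRH, and let $p\ge\exp(10^{10})$. Then every non-CM integral point $P$ on $\Xns(p)$ satisfies $\log|j(P)|>p\Pi$.
\end{corollary}

\begin{proof}
Otherwise $H\le2p\Pi$, and Theorem~\ref{thcond} together with~\eqref{epi} gives
\[
\log N\le57p\sqrt{\frac{\log p}\Pi}+2\Pi p^{3/5}<\frac p{1000}.
\]
This contradicts Theorem~\ref{thmw}.
\end{proof}

\section{Modular units and Baker's bound}\label{sbaker}

We work in the setting of Theorem~\ref{thup}. Write $\Gamma=\mathrm{Gal}(K/\Q)$, viewed as a quotient of $\F_p^\times/\{\pm1\}$. Let $\tau$ be the point of the standard fundamental domain with $j(\tau)=j(P)$, put $q=e^{2\pi i\tau}$, and define $s$ by $|q|=e^{-ps}$.

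We have $|q|<0.0044$ and $|j(P)-q^{-1}|\le2079$ by \cite[Section~2]{BBM}. Hence
\begin{equation}\label{ejs}
\log|j(P)|\le ps+3.
\end{equation}
We are going to show that
\begin{equation}\label{es}
s\le2X\log(pX),
\end{equation}
which implies Theorem~\ref{thup}.

By \cite[Lemma~1]{BG96}, the field $K$ has positive fundamental units $\varepsilon_1,\dots,\varepsilon_{d-1}$ such that the numbers $A_i=2d\,\height(\varepsilon_i)=\sum_{\sigma\in\Gamma}\bigl|\log|\varepsilon_i^\sigma|\bigr|$ satisfy
\begin{equation}\label{eunits}
A_1\cdots A_{d-1}\le d^{2d}R.
\end{equation}
A totally real unit other than $\pm1$ has height at least $0.24$, by a theorem of Schinzel~\cite{Sc73}. Hence $A_i\ge1$ and $X\ge d^{11d}$. In proving~\eqref{es} we may therefore assume that
\begin{equation}\label{ebig}
s\ge20\log p.
\end{equation}

\subsection{The units}
For a non-zero $\mathbf a=(a_1,a_2)\in\F_p^2$ let $g_{\mathbf a}$ be the Siegel function with index $\mathbf a/p$, where $0\le a_1,a_2<p$. The facts that we need can be found in \cite[Sections~4 and~6]{BBM} and~\cite{KL81}.

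The numbers $g_{\mathbf a}(\tau)^{12p}$ are algebraic, and they are units outside~$p$. The Galois group of~$\Q$ permutes them through the normalizer of a non-split Cartan subgroup, with determinant the cyclotomic character. This normalizer multiplies a certain anisotropic quadratic form~$Q$ on $\F_p^2$ by $\pm\det$. For a coset $c\in\Gamma$ put
\[
u_c=\prod_{Q(\mathbf a)\in c}g_{\mathbf a}(\tau)^{12p},\qquad
\varrho_c=\prod_{Q(0,a_2)\in c}(1-\zeta_p^{a_2})^{12p},\qquad
n_c=6p^2\sum_{Q(\mathbf a)\in c}B_2(a_1/p),
\]
where $B_2$ is the second Bernoulli polynomial.

Then $u_c\in K$ and $u_c^\sigma=u_{c\sigma}$ for $\sigma\in\Gamma$. Since $K$ has only one prime above~$p$, the quotients $u_c/u_{c'}$ are units. The numbers $\varrho_c$ lie in~$K$ and are units outside~$p$. The $n_c$ are integers, and $|n_c|\le p^4/d$ because the sum has $(p^2-1)/d$ terms.

By the product expansion of $g_{\mathbf a}$, the number $\log|g_{\mathbf a}(\tau)|$ equals $\frac12B_2(a_1/p)\log|q|$, plus $\log|1-\zeta_p^{a_2}|$ when $a_1=0$, with an error of at most
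\[
2\sum_{k\ge1}\frac{e^{-ks}}{1-e^{-ks}}\le6e^{-s}.
\]
Consequently
\begin{equation}\label{eexp}
\log|u_c|=-sn_c+\log|\varrho_c|+O_1(p^4e^{-s}).
\end{equation}
The numbers $\log|1-\zeta_p^k|$, $1\le k<p$, are at most $\log2$ and have positive sum. Their absolute values thus add up to at most $2p\log2$, and
\begin{equation}\label{erho}
\bigl|\log|\varrho_c^\sigma|\bigr|\le17p^2\qquad(c,\sigma\in\Gamma).
\end{equation}

\begin{lemma}\label{lgauss}
For every non-trivial character $\chi$ of $\Gamma$ we have $\bigl|\sum_c\chi(c)n_c\bigr|\ge2p^3/5$.
\end{lemma}

\begin{proof}
The form $Q$ is a multiple of the norm form of $\F_{p^2}$. Hence $\mathfrak g=\sum_{\mathbf a}\chi(Q(\mathbf a))e^{2\pi ia_1/p}$ is, up to a root of unity, a Gauss sum for a non-trivial character of $\F_{p^2}^\times$, and $|\mathfrak g|=p$. The Fourier series $B_2(x)=(2\pi^2)^{-1}\sum_{k\ne0}k^{-2}e^{2\pi ikx}$, valid on $[0,1]$, gives
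\[
\sum_c\chi(c)n_c=\frac{6p^2}{\pi^2}\,\mathfrak g\,L(2,\bar\chi^2),
\]
where $\bar\chi^2$ is viewed as a character modulo~$p$. Finally, $|L(2,\bar\chi^2)|\ge\zeta(4)/\zeta(2)=\pi^2/15$.
\end{proof}

\subsection{A number close to $\pm1$}
Since $d\ge3$, there is a non-zero vector $\alpha\in\Z^\Gamma$, with at most three non-zero entries, such that
\[
\sum_c\alpha_c=\sum_c\alpha_cn_c=0,\qquad\|\alpha\|_1\le2p^4.
\]
Indeed, if $n,n',n''$ are the values of $n_c$ at three cosets, take the entries $n'-n''$, $n''-n$, $n-n'$; if all of these vanish, take $1,-1,0$. Put
\[
w=\prod_c(u_c/\varrho_c)^{\alpha_c}\in K^\times.
\]

\begin{lemma}\label{lw}
Under assumption~\eqref{ebig} we have $w\ne\pm1$ and
\[
\bigl|\log|w|\bigr|\le2p^8e^{-s},\qquad\bigl|\log|w^\sigma|\bigr|\le3sp^8/d\quad(\sigma\in\Gamma).
\]
\end{lemma}

\begin{proof}
The first inequality follows from~\eqref{eexp}. Put $F(\sigma)=\sum_c\alpha_cn_{c\sigma}$. By \eqref{eexp} and~\eqref{erho},
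\begin{equation}\label{econj}
\log|w^\sigma|=-sF(\sigma)+O_1(35p^2\|\alpha\|_1).
\end{equation}
Since $|F(\sigma)|\le2p^8/d$, this gives the second inequality.

We have $\sum\alpha_c=0$, so Parseval's identity and Lemma~\ref{lgauss} give $\|F\|_2\ge\frac25p^3\|\alpha\|_2$. Hence for some~$\sigma$
\[
|F(\sigma)|\ge\frac{2p^3}{5\sqrt{3d}}\|\alpha\|_1\ge p^2\|\alpha\|_1.
\]
As $s>35$, formula~\eqref{econj} shows that $|w^\sigma|\ne1$ for this~$\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thup}}
We use Matveev's theorem~\cite{Mv00} in the form given in \cite[Theorem~9.4]{BMS06}. Let $\gamma_1,\dots,\gamma_n$ be positive elements of a real field of degree~$d$, and let $A_i\ge\max\{d\,\height(\gamma_i),|\log\gamma_i|,0.16\}$. If $\gamma=\prod\gamma_i^{b_i}\ne1$ with integers $|b_i|\le B$, then
\begin{equation}\label{emat}
\log|\gamma-1|>-1.4\cdot30^{n+3}n^{4.5}d^2(1+\log d)(1+\log B)A_1\cdots A_n.
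\end{equation}

Take $\gamma=|w|^d$. It is a unit outside~$p$, and $p$ is totally ramified in~$K$. Hence
\[
\gamma=\varepsilon_1^{b_1}\cdots\varepsilon_{d-1}^{b_{d-1}}\,p^{b_d}\qquad(b_i\in\Z).
\]
By Lemma~\ref{lw} and~\eqref{ebig},
\[
0<|\gamma-1|\le2p^9e^{-s}\le e^{-s/2}.
\]

The number $b_d\log p$ is the mean of the numbers $\log|\gamma^\sigma|$, so $|b_d|\log p\le3sp^8$. The vector of logarithms of the unit $\gamma p^{-b_d}$ therefore has $\ell^1$-norm at most $6dsp^8$. Cramer's rule, Hadamard's inequality, \eqref{eunits} and the inequalities $A_i\ge1$ now show that we may take $B=d^{2d}sp^{10}$. In particular,
\[
1+\log B\le(2d+11)\log(ps)\le d^d\log(ps).
\]

Apply \eqref{emat} with $n=d$ and $A_d=d\log p$. For $d\ge3$ we have
\[
2.8\cdot30^{d+3}d^{2d+7.5}(1+\log d)\le d^{12d},
\]
and we obtain $s\le X\log(ps)$. Thus $ps\le pX\log(ps)$, which implies $ps\le2pX\log(pX)$. This is~\eqref{es}. \qed

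\section{Comparing the bounds}\label{send}

\begin{proof}[Proof of Theorem~\ref{thmain}]
Suppose that $d^{13d}R\le\Pi^{1/2}$. Then $X\le\Pi^{1/2}\log p\le p$. By Theorem~\ref{thup} and~\eqref{epi}, every integral point satisfies
\[
\log|j(P)|\le6p\,\Pi^{1/2}\log^2p<p\Pi.
\]
By Corollary~\ref{clow} it is a CM point.

It remains to check the condition on~$R$ for the primes~\eqref{efam}. For these, the subfield of $\Q(\zeta_p)$ of degree $d=3$, respectively $d=5$, is generated by a root~$\eta$ of
\[
x^3-nx^2-(n+3)x-1,
\]
respectively of
\[
x^5+n^2x^4-(2n^3+6n^2+10n+10)x^3+(n^4+5n^3+11n^2+15n+5)x^2+(n^3+4n^2+10n+10)x+1;
\]
see \cite{Sh74,Le88,SW88}. The coefficients are at most $2p$ in absolute value and the constant term is~$\pm1$. So $\eta$ is a unit, and $\bigl|\log|\eta^\sigma|\bigr|\le2\log p$ for all~$\sigma$.

Since $d$ is prime, the unit group tensored with~$\Q$ is an irreducible $\Q[\Gamma]$-module. Hence any $d-1$ conjugates of~$\eta$ are independent, and Hadamard's inequality gives $R\le(4\log p)^4$. Therefore
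\[
d^{13d}R\le5^{65}(4\log p)^4\le(\log p)^9\le\Pi^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thcf}]
Suppose that $P$ is a non-CM integral point, and apply Section~\ref{sbaker} to the cubic subfield~$K$. If $\chi$ is a cubic character modulo~$p$, the class number formula gives $R\le\frac p4|L(1,\chi)|^2\le p\log^2p$. By Corollary~\ref{clow}, \eqref{ejs} and~\eqref{es},
\[
\Pi-1\le s\le p^{3/2}.
\]
In particular, \eqref{ebig} holds.

Squaring permutes the group $\Gamma$ of order~$3$, so the three numbers $\varrho_c$ have the same valuation above~$p$. Hence $w$ is a unit, say $w=\pm\eta_1^a\eta_2^b$.

The choice of numbering gives $6\,\height(\eta_1)\le4\bigl|\log|\eta_1|\bigr|$, so $\bigl|\log|\eta_1|\bigr|\ge0.36$ by Schinzel's bound. Lemma~\ref{lw} now yields
\[
|a+b\theta_p|\le6p^8e^{-s}\le e^{-\Pi/2}.
\]
Here $b\ne0$, for otherwise $a=0$ and $w=\pm1$.

The vectors of logarithms of $\eta_1$ and $\eta_2$ have the same Euclidean length, which is at least $0.36$, and the angle between them is $2\pi/3$. By Lemma~\ref{lw}, the vector of logarithms of~$w$ has length at most $\sqrt3\,sp^8$. Hence $|b|\le6sp^8\le p^{10}$. This contradicts the hypothesis.
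\end{proof}

\begin{remark}
The restrictions in Theorem~\ref{thmain} come from the fact that $\Pi=p^{o(1)}$. If the cubic subfield has small class number, then $R=p^{1+o(1)}$, and the bounds of Theorem~\ref{thup} and Corollary~\ref{clow} stay a power of~$p$ apart. Likewise, Corollary~\ref{clow} needs a lower bound $\log N\ge p^{1-o(1)}$. A bound $\log N\gg p^\kappa$ with a fixed $\kappa<1$ could not replace Theorem~\ref{thmw}.
\end{remark}

\end{document}
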